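\documentclass[11pt,a4paper]{article}
\pdfoutput=1
\usepackage{jheppub}

\newcommand{\ri}{\mathrm{i}}
\renewcommand{\th}{\theta}
\newcommand{\vep}{\varepsilon}
\newcommand{\hf}{\frac{1}{2}}
\newcommand{\del}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\rt}[1]{\sqrt{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\bJT}{\beta_\text{JT}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exact non-perturbative corrections in double-scaled SYK at arbitrary complex temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine the non-perturbative corrections in the coupling $\lambda$ to the disk partition function of the double-scaled SYK model. For every $\lambda>0$ and every complex temperature outside a discrete set, the partition function is exactly a finite sum of Borel-resummed saddle point contributions, selected by an explicit rule. At real temperature the perturbative series is Borel summable and exact above a first threshold temperature. Below it, the terms of the known $\eta^3$ series switch on one at a time. We recover the Dedekind eta function at low temperature with a uniform error estimate for each term. At real time the saddles enter in pairs, at an infinite sequence of Stokes times.}

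\begin{document}
\maketitle

\section{Introduction}

The double-scaled SYK model (DSSYK) is one of the few holographic models whose semi-classical expansion can be compared with an exact answer. The chord diagram method gives its disk partition function $Z(\bt)$ at any value of the coupling $\la=-\log q$ \cite{Berkooz:2018jqr}, and $\la$ plays the role of Newton's constant in the proposed bulk duals \cite{Lin:2022rbf,Verlinde:2024znh,Blommaert:2024ydx}. The exponentially small terms in $Z(\bt)$ therefore tell us which subleading saddles a bulk path integral must include.

These terms have been studied mainly at low temperature. Besides the perturbative saddle \cite{Maldacena:2016hyu,Goel:2023svz,Okuyama:2023iwu}, there are saddles which wind several times around the thermal circle \cite{Blommaert:2024ydx,Berkooz:2024ifu}, and in \cite{Berkooz:2024ifu} they were identified in the exact partition function at one loop. Okuyama \cite{Okuyama:2025np} found that the infinite tower of corrections sums to the cube of the Dedekind eta function in the JT gravity limit. He also found an imaginary term from the upper edge of the spectrum. Alfinito and Beccaria \cite{Alfinito:2026mod} organized the asymptotic low temperature expansion by Eisenstein series. They computed the corrections to the $\eta^3$ formula through order $\la^2$, and showed that the same exponents occur at all orders. Away from real temperature, the complex saddles at real time were studied in \cite{Khramtsov:2020bvs}, and Basu and Midha \cite{Basu:2026ly} proved that all zeros of $Z(\bt)$ are imaginary.

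Three questions remain. The corrections are smaller than every order of a divergent series, so in what sense are they present in $Z(\bt)$? Which of them survive at finite temperature? And which of the infinitely many saddles contribute at complex $\bt$?

In this paper we answer these questions by identities that hold at finite $\la$. We use the variable $b=\bt\cJ\rt{\la/(1-q)}$, which tends to $\bt\cJ$ as $\la\to0$. Our results are the following.
\begin{enumerate}
\item[(i)] There are thresholds $b_1\approx5.943$, $b_2\approx12.405,\dots$ such that for $b_K<b<b_{K+1}$ the partition function is the sum of exactly $K+1$ median Borel sums, see \eqref{eq:main-real}. The infinite $\eta^3$ series thus terminates at any nonzero temperature, and for $0<b<b_1$ there is no non-perturbative correction at all. The imaginary term from the upper edge cancels.
\item[(ii)] Each term of the $\eta^3$ series is the low temperature limit of one of these Borel sums. We give an estimate \eqref{eq:uniform}, uniform in the instanton number, which shows when that limit is accurate.
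\item[(iii)] For complex $b$ the sum over saddles is again finite. The contributing saddles are given by \eqref{eq:inside} and \eqref{eq:main-complex}, and they are counted in \eqref{eq:count}.
\end{enumerate}
The relation between Borel sums and steepest descent contours that we use is standard \cite{Berry:1991,Witten:2010cx}, and median summation has been applied to the wormhole length of DSSYK in \cite{Krylov:2026}. To our knowledge, the exact decomposition of $Z(\bt)$ is new.

The plan of the paper is the following. In section \ref{sec:disk} we write $Z(\bt)$ as a single integral over the real line and define the Borel sum attached to a saddle. In section \ref{sec:regimes} we treat real temperature (\S\ref{sec:real}), the large order behavior (\S\ref{sec:large}), the low temperature limit (\S\ref{sec:lowT}), complex temperature (\S\ref{sec:complex}) and real time (\S\ref{sec:time}). Section \ref{sec:discussion} contains comments on the bulk interpretation and open problems.

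\section{Disk partition function and its saddle points}\label{sec:disk}

DSSYK is the limit $N,p\to\infty$ of the $p$-body SYK model of $N$ Majorana fermions, with $\la=2p^2/N$ fixed. We take $\la>0$ throughout. All we need from the model is the formula \cite{Berkooz:2018jqr}
\begin{equation}
 Z=\int_0^\pi\frac{d\th}{2\pi}\,\mu(\th)\,e^{\bt E_0\cos\th},\qquad
 \mu(\th)=(q,e^{\pm2\ri\th};q)_\infty,\qquad
 E_0=\frac{2\cJ}{\rt{\la(1-q)}},
\label{eq:exact-Z}
\end{equation}
and the Poisson resummed form of the measure \cite{Verlinde:2024znh,Okuyama:2025np}
\begin{equation}
 \mu(\th)=\cC\sin\th\sum_{j\in\mZ}(-1)^je^{-\frac{2}{\la}(\th-\th_j)^2},\qquad
 \cC=2q^{-\frac18}\rt{\frac{2\pi}{\la}},\qquad \th_j=\pi\Bigl(j+\hf\Bigr).
\label{eq:gauss-sum}
\end{equation}
We set
\begin{equation}
 z=\bt E_0=\frac{2b}{\la},\qquad \tilde q=e^{-\frac{4\pi^2}{\la}},
\end{equation}
and regard $Z$ as a function of $b$. All expansions in $\la$ are at fixed $b$, unless stated otherwise.

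In the $j$th term of \eqref{eq:gauss-sum} we substitute
\begin{equation}
 u=(-1)^j(\th_j-\th),\qquad\text{so that}\qquad \sin u=\cos\th,\quad \cos u=(-1)^j\sin\th.
\label{eq:u-th}
\end{equation}
The images of $0\leq\th\leq\pi$ for the different $j$ tile the real line. Hence
\begin{equation}
 Z(b)=\frac{\cC}{2\pi}\int_{-\infty}^\infty du\,\cos u\;e^{-\frac{2}{\la}S(u)},\qquad
 S(u)=u^2-b\sin u.
\label{eq:unfold}
\end{equation}
This is the familiar semi-classical action \cite{Goel:2023svz,Okuyama:2023iwu}, with the range of $u$ extended so that no approximation is involved. Since $Z(-b)=Z(b)$ and $Z(\bar b)=\overline{Z(b)}$, it is enough to consider $b$ in the closed first quadrant. We exclude the trivial case $Z(0)=1$.

The saddle points $u_*$ of \eqref{eq:unfold} obey
\begin{equation}
 2u_*=b\cos u_*,\qquad h\equiv\hf S''(u_*)=1+u_*\tan u_*,\qquad
 S(u_*)=\frac{b^2}{4}+1-h^2.
\label{eq:saddle}
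\end{equation}
The last equality follows from $b\sin u_*=2(h-1)$ and $u_*^2=b^2/4-(h-1)^2$.

A saddle is degenerate if $\cos u_*+u_*\sin u_*=0$. In that case $f(s)=\cos(u_*s)$ solves the self-adjoint problem $-f''=u_*^2f$, $f'(0)=0$, $f'(1)=f(1)$, so $u_*^2$ is real. Degenerate saddles therefore occur only at $b=\pm b_k$ $(k\geq1)$ and $b=\pm\ri t_c$, where
\begin{equation}
\begin{aligned}
 b_k&=2\rt{1+v_k^2},&\qquad v_k\tan v_k&=-1,\quad \th_{k-1}<v_k<\pi k,\\
 t_c&=\frac{2y_c}{\cosh y_c},&\qquad y_c\tanh y_c&=1,\quad y_c>0.
\end{aligned}
\label{eq:caustic}
\end{equation}
We have $b_1\approx5.943$, $b_2\approx12.405$, $b_k=2\pi k+\cO(k^{-1})$ and $t_c\approx1.3255$. These values of $b$ are excluded from now on.

Next we attach a Borel sum to a saddle. For small $\zeta$, the equation $S(u)=S(u_*)+\zeta$ has two solutions $u_\pm(\zeta)=u_*\pm\rt{\zeta/h}+\cdots$. For $\zeta>0$ they trace out the two branches of the steepest descent contour, or thimble, $\cT$. We orient $\cT$ from $u_-$ to $u_+$, so a choice of orientation is a choice of sign for $\rt h$. Integrating by parts, we find
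\begin{equation}
 \frac{\cC}{2\pi}\int_{\cT}du\,\cos u\;e^{-\frac{2}{\la}S(u)}
 =\frac{\cC}{\pi\la}\,e^{-\frac{2}{\la}S(u_*)}\int_0^\infty d\zeta\,e^{-\frac{2\zeta}{\la}}B(\zeta),
\label{eq:laplace}
\end{equation}
where
\begin{equation}
 B(\zeta)=\sin u_+(\zeta)-\sin u_-(\zeta)=\frac{u_+(\zeta)^2-u_-(\zeta)^2}{b}.
\label{eq:borel}
\end{equation}
Near $\zeta=0$ this function has the convergent expansion
\begin{equation}
 B(\zeta)=\frac{\rt\pi\cos u_*}{\rt h}\sum_{k=0}^\infty\frac{2^ka_k\,\zeta^{k+\hf}}{\Gamma(k+\frac32)}.
\label{eq:borel-series}
\end{equation}
Inserting \eqref{eq:borel-series} into \eqref{eq:laplace} term by term gives the loop expansion around $u_*$,
\begin{equation}
 q^{-\frac18}\,\frac{\cos u_*}{\rt h}\,e^{-\frac{2}{\la}S(u_*)}\sum_{k=0}^\infty a_k\la^k .
\label{eq:formal}
\end{equation}
By Lagrange inversion the coefficients are
\begin{equation}
 a_k=\frac{(2k-1)!!}{(4h)^k}\,[\delta^{2k}]\,(\cos\delta-\tan u_*\sin\delta)
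 \left(\frac{h\,\delta^2}{\delta^2+2u_*(\delta-\sin\delta)+2(h-1)(1-\cos\delta)}\right)^{k+\hf},
\label{eq:ak}
\end{equation}
where $[\delta^{2k}]$ extracts a Taylor coefficient. For instance,
\begin{equation}
 a_0=1,\qquad a_1=\frac{h-5}{32h^2}+\frac{5u_*^2}{96h^3}.
\end{equation}
The same functions of $u_*$ appear for every saddle.

Thus $B(\zeta)$ is the Borel transform of \eqref{eq:formal}. If the thimble meets no other saddle, $B(\zeta)$ is analytic along $\zeta>0$, and \eqref{eq:laplace} is the Borel sum of \eqref{eq:formal}. If it does meet another saddle, we pass above or below the resulting branch point of $B(\zeta)$ and obtain the two lateral Borel sums.

Every branch that occurs below goes to infinity with either $\im u$ or $\re u$ bounded. In the first case $\sin u$ is bounded, and in the second case $|b\sin u|\sim|S|$. In both cases $|S|\to\infty$ and $B(\zeta)=\cO(\zeta)$. This justifies the integration by parts, and shows that \eqref{eq:laplace} converges for all $\la>0$.

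In what follows we write $u=x+\ri y$ and $V(x,y)=\im S(u)$. A branch of a thimble is a level curve of $V$ along which $\re S$ increases. By the Cauchy--Riemann equations, its direction is
\begin{equation}
 (\dot x,\dot y)=(\re S',-\im S')=(\del_yV,-\del_xV).
\label{eq:flow}
\end{equation}

\section{Exact decomposition in various regimes}\label{sec:regimes}

\subsection{Real temperature}\label{sec:real}

Let $b_K<b<b_{K+1}$, with the convention $b_0=0$. We first list the real saddles.

The function $2u/\cos u$ increases from $0$ to $\infty$ on $0\leq u<\pi/2$. This gives the perturbative saddle $u_0$. The other points where this function is positive form the intervals $\th_{k-1}<(-1)^ku<\th_k$ with $k\geq1$. On the $k$th interval its logarithm is strictly convex and diverges at both ends, and its minimum $b_k$ is attained at $|u|=v_k$. The $k$th interval therefore contains two saddles if $k\leq K$, and none otherwise.

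We denote by $u_n$ the real saddle which tends to $\th_n$ as $b\to\infty$. The $2K+1$ labels are consecutive integers. The saddle $u_n$ is a minimum of $S$ for even $n$ and a maximum for odd $n$, and in each interval the maximum is the saddle with $|u|<v_k$. The minima are $u_{n(j)}$ with $0\leq j\leq K$, where
\begin{equation}
 \th_{n(j)}=(-1)^j\th_j,\qquad\text{that is,}\qquad n(j)=0,-2,2,-4,4,\dots.
\end{equation}

There are also non-real saddles. They satisfy
\begin{equation}
 2x=b\cos x\cosh y,\qquad 2y=-b\sin x\sinh y.
\label{eq:nonreal}
\end{equation}
The first equation implies $x\neq0$, and it gives
\begin{equation}
 V=2xy-b\cos x\sinh y=2x(y-\tanh y)\neq0 .
\end{equation}
Hence a non-real saddle never lies on the thimble of a real saddle.

Now consider a maximum $u_n$. Away from the real axis, the equation $V=0$ reads
\begin{equation}
 \frac{2x}{b\cos x}=\frac{\sinh y}{y}.
\label{eq:vertical}
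\end{equation}
The left hand side increases from $1$ to $\infty$ as $x$ moves from $u_n$ to $\th_n$. So for each $y$ there is exactly one solution $x(y)$ in this range. This curve crosses the real axis at $u_n$ and contains no other saddle. It is therefore the thimble $\cT_n$, and the series around $u_n$ is Borel summable. We orient $\cT_n$ upward and call the Borel sum $Z_n$. Complex conjugation maps $\cT_n$ to itself and reverses its orientation, so $Z_n$ is purely imaginary.

Next consider a minimum $u_n$, with $\rt h>0$. The points $u_\pm(\zeta)$ move along the real axis until they reach the neighboring maxima $u_{n\pm1}$. If there is no maximum on one side, that branch continues to infinity. Near a maximum which is reached at $\zeta=\zeta_\pm$, we have
\begin{equation}
 u_\pm(\zeta)\approx u_{n\pm1}\mp\rt{\frac{\zeta_\pm-\zeta}{|h_{n\pm1}|}},
\label{eq:turn}
\end{equation}
where $h_m$ is the value of $h$ at $u_m$. When $\zeta$ passes above $\zeta_\pm$, the square root acquires a factor $-\ri$. Thus $u_+$ turns onto the upper half of $\cT_{n+1}$, and $u_-$ turns onto the lower half of $\cT_{n-1}$. Passing below gives the complex conjugate contour. We denote the two lateral Borel sums by $Z_n^+$ and $Z_n^-=\overline{Z_n^+}$.

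Let us add the contours of $Z_n^+$ over all minima. The real segments join to form the real line, and the two halves of each vertical thimble appear once, both oriented upward. Therefore
\begin{equation}
 Z(b)=\sum_{n\ \text{even}}Z_n^\pm\;\mp\sum_{n\ \text{odd}}Z_n,\qquad\quad
 Z_n^+-Z_n^-=Z_{n-1}+Z_{n+1}.
\label{eq:lateral}
\end{equation}
Here only the real saddles are included, and absent neighbors are omitted. Taking the real part, we obtain our first result
\begin{equation}
 \boxed{\;Z(b)=\sum_{j=0}^{K}\re Z^\pm_{n(j)},\qquad b_K<b<b_{K+1},\quad \la>0.\;}
\label{eq:main-real}
\end{equation}
Each term is the median Borel sum of the explicit series \eqref{eq:formal}. The number of terms is $b/2\pi+\cO(1)$.

For $0<b<b_1$ there is no maximum. The perturbative series is then Borel summable, and its Borel sum equals $Z(b)$. The terms $j\neq0$ of \eqref{eq:gauss-sum} do not vanish in this range, but by \eqref{eq:u-th} they are the tails of the perturbative thimble. They are already contained in its Borel sum.

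The maxima approach $\sin u=-1$ at large $b$, which is the upper edge $\th=\pi$ of the spectrum. The sum over odd $n$ in \eqref{eq:lateral} is thus the finite temperature version of the imaginary term of \cite{Okuyama:2025np}. It cancels exactly against the imaginary parts of the lateral sums.\footnote{For the expansion in $1/\bt$ at fixed $\la$, the need to average lateral Borel sums was pointed out in \cite{Alfinito:2026mod}.}

\subsection{Large order behavior}\label{sec:large}

Let $b>b_2$, so that $u_0$ has a maximum on each side. At a maximum, $h=1-\rt{b^2/4-u_*^2}$ is negative, and $|h|$ decreases with $|u_*|$. Since $|u_{-1}|<|u_1|$, \eqref{eq:saddle} gives $S(u_{-1})<S(u_1)$. We put
\begin{equation}
 A=S(u_{-1})-S(u_0)=h_0^2-h_{-1}^2.
\end{equation}

Let $\Omega$ be the region between $\cT_{-1}$ and $\cT_1$. It lies inside $u_{-1}<x<u_1$, and we claim that its only saddle is $u_0$. By \eqref{eq:nonreal}, a non-real saddle has $(\cos x)/x>0$ and $-2/b<\sin x<0$. In the range $u_{-1}<x<u_1$, the two conditions $(\cos x)/x>0$ and $\sin x<0$ hold only for $u_{-1}<x<-\pi/2$ and for $3\pi/2<x<u_1$. On these intervals $\sin x$ is smaller than its value at the adjacent maximum, which is below $-2/b$. This proves the claim.

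The function $S-S(u_0)$ maps the boundary of $\Omega$ into $[A,\infty)$, and $|S|\to\infty$ at infinity in $\Omega$. Therefore $u_\pm(\zeta)$ can be continued along any segment from the origin which avoids $[A,\infty)$. It follows that $\zeta^{-1/2}B(\zeta)$ is holomorphic in the plane cut along $[A,\infty)$. By \eqref{eq:turn}, its leading singular part at $\zeta=A$ is
\begin{equation}
 -\frac{\cos u_{-1}}{\rt{|h_{-1}|}}\Bigl(1-\frac{\zeta}{A}\Bigr)^{\hf}.
\end{equation}
For a function holomorphic in such a cut plane, a singular term $(1-\zeta/A)^{1/2}$ contributes $-k^{-3/2}A^{-k}/(2\rt\pi)$ to the $k$th Taylor coefficient, and higher half-integer powers give relative corrections $\cO(k^{-1})$ \cite{Flajolet:1990}. Comparing with \eqref{eq:borel-series}, we find for the perturbative series
\begin{equation}
 a_k=\frac{1}{2\pi}\,\frac{u_{-1}}{u_0}\rt{\frac{h_0}{|h_{-1}|}}\;\frac{\Gamma(k)}{(2A)^k}\Bigl[1+\cO(k^{-1})\Bigr],\qquad(k\to\infty).
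\label{eq:large-order}
\end{equation}

At large $b$ we have $A\approx2b$, so the ambiguity of the perturbative series has relative size $e^{-2A/\la}\sim e^{-2\bt E_0}$. The first correction in \eqref{eq:main-real} is exponentially larger than this, because $S(u_{-2})<S(u_{-1})$. Thus the divergence of perturbation theory is controlled by the upper edge of the spectrum, and not by the corrections of order $\tilde q$.

\subsection{Low temperature limit}\label{sec:lowT}

We now derive the eta function from \eqref{eq:main-real}. In this subsection we assume
\begin{equation}
 b\geq10\,\th_j,\qquad z\geq1,
\label{eq:range}
\end{equation}
and all constants in the estimates are independent of $j$, $b$ and $\la$.

In the variable $\th$ of \eqref{eq:u-th}, the action is $S=\th_j^2+b f(\th)$, where
\begin{equation}
 f(\th)=\frac{\th^2}{b}-\frac{2\th_j}{b}\,\th-\cos\th .
\end{equation}
The minimum $u_{n(j)}$ corresponds to the solution $\th=\phi_j$ of
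\begin{equation}
 \phi_j+\frac b2\sin\phi_j=\th_j,\qquad 0<\phi_j<\arcsin\frac15 .
\label{eq:kepler}
\end{equation}
Put $\zeta=b\xi$. Let $\th_>(\xi)$ and $\th_<(\xi)$ be the solutions of $f(\th)=f(\phi_j)+\xi$ which leave $\phi_j$ to the right and to the left. Then \eqref{eq:borel} becomes
\begin{equation}
 B=\frac{(-1)^j}{b}\,(\th_>-\th_<)(2\th_j-\th_>-\th_<).
\label{eq:B-th}
\end{equation}
Its leading term at small $\xi$ is
\begin{equation}
 B_0=\frac{4(-1)^j(\th_j-\phi_j)}{b}\rt{\frac{2\xi}{f''(\phi_j)}} .
\end{equation}

We compare $B$ with $B_0$, first for small $\xi$. The parameters $1/b$ and $2\th_j/b$ of $f$ lie in the compact set $[0,1/(5\pi)]\times[0,1/5]$, on which $f''(\phi_j)$ is bounded above and away from zero. By the implicit function theorem there is a fixed $\xi_0>0$ such that, for $\xi\leq\xi_0$,
\begin{equation}
 \th_>-\th_<=2\rt{\frac{2\xi}{f''(\phi_j)}}\bigl[1+\cO(\xi)\bigr],\qquad
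 \th_>+\th_<=2\phi_j+\cO(\xi).
\end{equation}
Since $\th_j-\phi_j\geq\th_j/2\geq\pi/4$, this gives $B/B_0=1+\cO(\xi)$.

Next let $\xi\geq\xi_0$. From \eqref{eq:range} we have $f'(-3\pi/2)>0>f'(3\pi/2)$, so both neighboring maxima lie in $|\th|<3\pi/2$. By \eqref{eq:vertical}, the real part of $\th$ changes by less than $\pi/2$ along their thimbles. Hence $|\re\th|\leq2\pi$ on the whole contour. Combining $f(\th)=f(\phi_j)+\xi$ with $|\cos\th|\geq\sinh|\im\th|$, we get $|\th|=\cO(1+\xi)$. By \eqref{eq:B-th}, $|B|=\cO\bigl(\th_j(1+\xi)^2/b\bigr)$.

The two ranges together give $B/B_0=1+\cO(\xi+\xi^2)$ for all $\xi>0$. The weight in \eqref{eq:laplace} is $e^{-z\xi}$, and therefore
\begin{equation}
 Z^\pm_{n(j)}=q^{-\frac18}\,\frac{(-1)^j\sin\phi_j}{\rt{1+\frac b2\cos\phi_j}}\;
 e^{z\cos\phi_j-\frac2\la(\th_j-\phi_j)^2}\Bigl[1+\cO(z^{-1})\Bigr].
\label{eq:one-loop}
\end{equation}

To make contact with the eta function, we expand in
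\begin{equation}
 \vep_j=\frac{2\th_j}{b+2}.
\end{equation}
Equation \eqref{eq:kepler} gives $\phi_j=\vep_j+\cO(\vep_j^3)$, and the action is
\begin{equation}
 S(u_{n(j)})=-b+\frac{b}{b+2}\,\th_j^2-\frac{b\,\vep_j^4}{24}\bigl[1+\cO(\vep_j^2)\bigr].
\end{equation}
We thus arrive at the uniform estimate
\begin{equation}
 \re Z^\pm_{n(j)}=T_j\,\exp\Bigl(\frac{z\,\vep_j^4}{24}\bigl[1+\cO(\vep_j^2)\bigr]\Bigr)
 \Bigl[1+\cO(\vep_j^2+z^{-1})\Bigr],
\label{eq:uniform}
\end{equation}
where
\begin{equation}
 T_j=\frac{\rt2\,\pi\,q^{-\frac18}e^{z}}{(b+2)^{3/2}}\,(-1)^j(2j+1)\,\hat q^{\frac{(2j+1)^2}{8}},\qquad
 \hat q=\tilde q^{\frac{b}{b+2}}.
\end{equation}
By Jacobi's identity, the sum of $T_j$ over all $j\geq0$ is
\begin{equation}
 \sum_{j=0}^\infty T_j=\frac{\rt2\,\pi\,q^{-\frac18}e^{z}}{(b+2)^{3/2}}\;\eta(\hat q)^3,\qquad
 \eta(\hat q)=\hat q^{\frac1{24}}(\hat q;\hat q)_\infty .
\label{eq:eta}
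\end{equation}

The formula of \cite{Okuyama:2025np} is obtained from \eqref{eq:eta} by replacing $(b+2)^{-3/2}$ with $b^{-3/2}$ and $\hat q$ with $\tilde q^{\,1-2/b}$. The ratio of $T_j$ to the $j$th term of that formula is
\begin{equation}
 \Bigl(\frac{b}{b+2}\Bigr)^{\frac32}\exp\Bigl(-\frac{8\th_j^2}{\la\,b(b+2)}\Bigr).
\label{eq:ratio}
\end{equation}
Consider the JT limit, $\la\to0$ with $\bJT=2\la b$ fixed. By \eqref{eq:uniform} and \eqref{eq:ratio}, for $j\ll\la^{-1/2}$ the $j$th term of \cite{Okuyama:2025np} approximates the exact $j$th sector with relative error $\cO(\la(j+1)^2)$. For $T_j$ the error is $\cO(\la^2(j+1)^4)$. Both errors become of order one at $j\sim\la^{-1/2}$. The exact sectors continue up to $j\approx\bJT/(4\pi\la)$, where the sum terminates.

As a check, set $\cJ=1$ and hold $Y=24\pi^2/(\la\bt)$ fixed. With $\Lambda=e^{Y/3}\tilde q$, we find
\begin{equation}
 \hat q=\Lambda\Bigl[1-\frac{\la Y}{12}\Bigl(1+\frac{Y}{3\pi^2}\Bigr)+\cO(\la^2)\Bigr],
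\end{equation}
and hence
\begin{equation}
 3\log(\hat q;\hat q)_\infty=3\log(\Lambda;\Lambda)_\infty
 +\frac{1-E_2(\Lambda)}{96}\,Y\Bigl(1+\frac{Y}{3\pi^2}\Bigr)\la+\cO(\la^2),
\end{equation}
where $E_2$ is the Eisenstein series of weight two. This agrees with eq.~(1.2) of \cite{Alfinito:2026mod}.

\subsection{Complex temperature}\label{sec:complex}

We now take $\re b\geq0$ and $\im b>0$. Define $R(y)>0$ and $|\alpha(y)|<\pi/2$ by
\begin{equation}
 R\cos\alpha=\im b\,\cosh y,\qquad R\sin\alpha=\re b\,\sinh y .
\end{equation}
The function $R$ is even and $\alpha$ is odd. In this notation,
\begin{equation}
 V=2xy-R\sin(x+\alpha),\qquad \im S'=\del_xV=2y-R\cos(x+\alpha).
\label{eq:V}
\end{equation}
The shape of the thimbles depends on the number
\begin{equation}
 \rho(b)=\min_{y>0}\frac{R(y)}{y}=\min_{y>0}\frac{\rt{(\im b)^2+|b|^2\sinh^2y}}{y}.
\label{eq:rho}
\end{equation}
It equals $2t/t_c$ at $b=\ri t$, and it tends to $|b|$ as $b$ approaches the real axis.\footnote{Equation \eqref{eq:kepler} is Kepler's equation with eccentricity $-b/2$. The region $\rho(b)<2$ is the classical domain of Kapteyn \cite{Watson}, and $t_c/2$ is the Laplace limit. We do not use these facts.}

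\subsubsection*{The region $\rho(b)\leq2$}

Let $y_*$ be a point where the minimum in \eqref{eq:rho} is attained. By \eqref{eq:V}, $\im S'\geq0$ on the line $y=y_*$ and $\im S'\leq0$ on the line $y=-y_*$.

There is no saddle on these two lines. For $\rho<2$ the inequalities are strict. For $\rho=2$ we have $R'(y_*)=2$, and then the gradient of $\im S'$ vanishes at every zero of $\im S'$ on the lines. A saddle there would be degenerate, which we have excluded.

For large $|x|$ in the strip $|y|\leq y_*$, the sign of $\re S'$ is the sign of $x$. So $S'$ winds once around zero along the boundary of a long rectangle, and the strip contains exactly one saddle. We call it $u_0$.

By \eqref{eq:flow}, the two branches of its thimble cannot leave the strip. They meet no other saddle, so $\re S\to\infty$ and $|x|\to\infty$ along them. They go to opposite ends of the strip. Indeed, $\del_yV=\re S'$ does not vanish on a distant vertical segment, so a level set of $V$ meets such a segment at most once.

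In the strip $\re S=x^2+\cO(1)$, so the real line can be deformed to this thimble, oriented from left to right. Hence $Z(b)$ is the Borel sum of the perturbative series alone,
\begin{equation}
 Z(b)=Z_0,\qquad \rho(b)\leq2 .
\label{eq:inside}
\end{equation}

\subsubsection*{The region $\rho(b)>2$}

In this region $\ga(y)=\arcsin(2y/R)$ is a smooth odd function with $|\ga|<\pi/2$. By \eqref{eq:V}, the set $\im S'=0$ is the union of the disjoint curves
\begin{equation}
 \Gamma_n:\quad x=X_n(y)=\th_n-\alpha(y)-(-1)^n\ga(y),\qquad n\in\mZ .
\end{equation}
They are ordered from left to right. Let $\Sigma_n$ be the open strip between $\Gamma_n$ and $\Gamma_{n+1}$. On $\Gamma_n$ we have $\del_x^2V=\im S''=(-1)^nR\cos\ga$, so the sign of $\del_xV$ in $\Sigma_n$ is $(-1)^n$. By \eqref{eq:flow}, a branch of a thimble moves down in $\Sigma_n$ for even $n$, and up for odd $n$.

The restriction of $V$ to $\Gamma_n$ is
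\begin{equation}
 g_n(y)=2\th_ny-(-1)^nG_{(-1)^n}(y),\qquad
 G_\pm(y)=R\cos\ga+2y\ga\pm2y\alpha .
\label{eq:gn}
\end{equation}
The functions $G_\pm$ are even. Since $2y=R\sin\ga$ and $\cos\ga+\ga\sin\ga\geq1$, they satisfy
\begin{equation}
 R-\pi|y|\leq G_\pm\leq R+2\pi|y| .
\label{eq:G-bound}
\end{equation}
They are also strictly convex. To see this, note that $S'$ is real on $\Gamma_n$ and equal to $g_n'$. Differentiating along $\Gamma_n$ gives $S''\,(X_n'+\ri)=g_n''$. Dividing by $S''$ and taking the imaginary part, we find
\begin{equation}
 g_n''=-\frac{|S''|^2}{\im S''},\qquad\text{that is,}\qquad G''_{(-1)^n}=\frac{|S''|^2}{R\cos\ga}>0 .
\end{equation}

It follows that each $\Gamma_n$ carries exactly one saddle, and that there are no other saddles. We denote it by $u_n$. Its imaginary part $y_n$ is the point where $(-1)^ng_n$ is maximal, and
\begin{equation}
 \operatorname{sgn}y_n=(-1)^n\operatorname{sgn}\th_n .
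\label{eq:sign-y}
\end{equation}
The value of the maximum is
\begin{equation}
 c_n\equiv(-1)^n\im S(u_n)=\max_{y\geq0}\Bigl[2|\th_n|\,y-G_{(-1)^n}(y)\Bigr].
\label{eq:cn}
\end{equation}
For a fixed parity of $n$, this increases strictly with $|\th_n|$ and tends to infinity. Therefore the numbers
\begin{equation}
 s_n=c_n+c_{n+1}
\end{equation}
are smallest at $n=-1$, and they increase strictly to infinity on both sides.

The thimble $\cT_n$ crosses $\Gamma_n$ transversally at $u_n$, because $g_n''\neq0$. Its right branch starts in $\Sigma_n$ and its left branch starts in $\Sigma_{n-1}$. We orient it from left to right. From the direction of the flow and the sign of $\im S''$, this amounts to taking the principal branch of $\rt h$ in \eqref{eq:formal}. We write $Z_n$ for the corresponding Borel sum. We will show that, if no $s_n$ vanishes,
\begin{equation}
 \boxed{\;Z(b)=\sum_{n\in\cA}Z_n,\qquad
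 \cA=\{0\}\cup\{n\geq1: s_{n-1}<0\}\cup\{n\leq-1: s_n<0\},\;}
\label{eq:main-complex}
\end{equation}
and that every series in this sum is Borel summable. The set $\cA$ is a finite set of consecutive integers.

For the proof we describe the level set $V=c$. Let
\begin{equation}
 I_n=\bigl\{y:\ (-1)^n(g_n(y)-c)\geq0\bigr\}.
\end{equation}
This set is empty if $(-1)^nc>c_n$. Otherwise it is a compact interval containing $y_n$, which reduces to a point when $(-1)^nc=c_n$.

On each horizontal segment of $\Sigma_n$, the function $(-1)^nV$ increases strictly from $(-1)^ng_n$ to $(-1)^ng_{n+1}$. This has two consequences. First, $I_n$ and $I_{n+1}$ are disjoint. Second, the level set in $\Sigma_n$ is a graph over the complement of $I_n\cup I_{n+1}$ in the $y$-axis. The graph reaches $\Gamma_m$, for $m=n$ or $n+1$, precisely at the endpoints of $I_m$. If $I_m$ is not a single point, then $S'$ is real and nonzero at these endpoints, and the level curve crosses $\Gamma_m$ horizontally. We can now follow the branches in three cases.

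\medskip
\noindent(a) \emph{Suppose $s_n<0$.} On $\cT_n$ we have $c=(-1)^nc_n$, so $I_n=\{y_n\}$ and $I_{n+1}$ is empty. The right branch of $\cT_n$ therefore stays in $\Sigma_n$. The same argument applies to the left branch of $\cT_{n+1}$. Both go to $y=-\infty$ if $n$ is even, and to $y=+\infty$ if $n$ is odd.

Join the two branches by a horizontal segment at large $|y|$. On this segment $V$ is bounded, while $|S|$ grows like $e^{|y|}$. So $\re S$ has a constant sign, which is positive since $\re S$ increases along the branches. The integral over the segment tends to zero. Thus $\cT_n$ and $\cT_{n+1}$ can be joined at infinity.

\medskip
\noindent(b) \emph{Suppose $n\geq0$ and $s_n>0$.} We follow the right branch of $\cT_n$. For every $m>n$ we have $(-1)^mc<c_m$. Indeed, $c_m>c_n$ if $m-n$ is even, and $c_m\geq c_{n+1}>-c_n$ if $m-n$ is odd. So every $I_m$ with $m>n$ is a nondegenerate interval.

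By \eqref{eq:sign-y} and disjointness, the intervals with even $m$ lie above their neighbors in this sequence. The flow in $\Sigma_m$ thus runs from $I_m$ toward $I_{m+1}$. Consequently the branch crosses $\Gamma_{n+1},\Gamma_{n+2},\dots$ in turn, without meeting a saddle. It does so at the lower endpoint of $I_m$ for even $m$, and at the upper endpoint for odd $m$.

For large $m$, \eqref{eq:gn} shows that $I_m$ contains the point $y=(-1)^m$ but not the point $y=-(-1)^m$. The crossings then have $|y|<1$, and $y$ is monotonic between crossings. Hence the branch goes to $x=+\infty$ with $y$ bounded.

In the same way, if $n\leq-1$ and $s_{n-1}>0$, the left branch of $\cT_n$ goes to $x=-\infty$ with $y$ bounded. On this side the intervals with even $m$ lie below their neighbors, and the flow in $\Sigma_{m-1}$ runs from $I_m$ toward $I_{m-1}$.

\medskip
\noindent(c) \emph{Suppose $s_{-1}>0$.} The positive numbers $y_0$ and $y_{-1}$ are determined by $G_+'(y_0)=\pi$ and $G_-'(y_{-1})=\pi$. If $\re b=0$, they coincide and $s_{-1}=g_0(y_0)-g_{-1}(y_0)<0$. So we must have $\re b>0$. Then $G_+-G_-=4y\alpha$ has a positive derivative for $y>0$, which gives $y_0<y_{-1}$.

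On $\cT_0$, the point $I_0$ therefore lies below the interval $I_{-1}$. For all $m<0$ we have $(-1)^mc<c_m$, as in (b). The argument for the left side in (b) now applies from $n=0$ onward. The left branch of $\cT_0$ goes to $x=-\infty$ with $y$ bounded.

\medskip
We can now assemble the contour. If $s_{-1}>0$, all $s_n$ are positive and $\cA=\{0\}$. By (b) and (c), $\cT_0$ runs from $x=-\infty$ to $x=+\infty$. If $s_{-1}<0$, consecutive thimbles in $\cA$ are joined by (a), and the two outermost branches go to $x=\pm\infty$ by (b). In both cases the ends of the contour have bounded $y$, where $\re S=x^2+\cO(1)$, and no branch meets a second saddle. Cauchy's theorem gives \eqref{eq:main-complex}.

The Stokes walls are the loci $s_n=0$. Crossing one of them adds or removes one saddle, with coefficient one. On a wall, the first interval met by the outermost branch is a single point, so that branch ends on the next saddle. It can be continued along the outward branch of the next thimble, to which (b) applies. This continuation is one of the two lateral Borel sums, and with this choice \eqref{eq:main-complex} holds on the wall as well.

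Finally, let us count the saddles. From \eqref{eq:G-bound} and \eqref{eq:cn},
\begin{equation}
 c_n<0\quad\text{if}\quad 2|\th_n|<\rho-\pi,\qquad\qquad
 c_n>0\quad\text{if}\quad 2|\th_n|>\rho+2\pi .
\label{eq:cn-sign}
\end{equation}
Hence $n\in\cA$ if $2|\th_n|<\rho-\pi$, and $n\notin\cA$ if $2|\th_n|>\rho+4\pi$. This gives
\begin{equation}
 \frac{\rho(b)}{\pi}-2\leq|\cA|\leq\frac{\rho(b)}{\pi}+5 .
\label{eq:count}
\end{equation}
Near the real axis this agrees with the number $2K+1\approx b/\pi$ of terms in \eqref{eq:lateral}.

\subsection{Real time}\label{sec:time}

The disconnected part of the spectral form factor at infinite temperature is $|Z(\ri t)|^2$. For $b=\ri t$ we have $\alpha=0$, and both functions $G_\pm$ reduce to
\begin{equation}
 G(y)=\rt{t^2\cosh^2y-4y^2}+2y\arcsin\frac{2y}{t\cosh y}.
\end{equation}
The reflection $u\to-\bar u$ exchanges $u_n$ and $u_{-n-1}$, and $Z_{-n-1}=\overline{Z_n}$.

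For $0<t<t_c$, \eqref{eq:inside} shows that there is no non-perturbative correction. For $t>t_c$ we saw in (c) that $s_{-1}<0$, so both $u_0$ and $u_{-1}$ contribute.

The other saddles enter later. Since $\del_tG=\cos\ga\cosh y>0$, each $c_n$ decreases strictly with $t$, and by \eqref{eq:cn-sign} it is eventually negative. As $t$ decreases to $t_c$ we have $G(y_c)\to\pi y_c$. By \eqref{eq:cn}, $c_n\geq2\pi ny_c$ in this limit for $n\geq0$. Therefore, for each $n\geq1$ there is a unique time $t_n>t_c$ at which $c_{n-1}+c_n=0$. These times increase with $n$, because $s_{n}>s_{n-1}$. Setting $t_0=t_c$, we obtain
\begin{equation}
 Z(\ri t)=2\re\sum_{m=0}^nZ_m,\qquad t_n<t<t_{n+1},
\label{eq:real-time}
\end{equation}
and \eqref{eq:cn-sign} gives
\begin{equation}
 t_n=\pi t_c\,n+\cO(1).
\end{equation}

In contrast to \eqref{eq:main-real}, the two edges of the spectrum contribute here on an equal footing. The value $t_c$ is the limit as $\la\to0$ of the first zero of $Z(\ri t)$ \cite{Okuyama:2023iwu,Basu:2026ly}. By \eqref{eq:real-time}, the zeros in $t_c<t<t_1$ are exactly the solutions of $\re Z_0=0$.

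\section{Discussion}\label{sec:discussion}

We have decomposed the disk partition function of DSSYK into finitely many Borel sums, at any $\la>0$ and any complex temperature other than the degenerate points \eqref{eq:caustic}. The decomposition is given by \eqref{eq:main-real} at real temperature, and by \eqref{eq:inside} and \eqref{eq:main-complex} elsewhere. The eta function arises because the number of contributing saddles grows linearly with $\bt$, while each fixed sector approaches one term of Jacobi's series.

These results constrain the bulk picture. In \cite{Okuyama:2025np}, the $j$th term was interpreted as JT gravity with the boundary value of the dilaton multiplied by $(2j+1)^2$. In \cite{Blommaert:2024ydx,Berkooz:2024ifu} the corresponding saddles are described by conical defects. Any such description at finite temperature has to reproduce the fact that the $j$th saddle contributes only for $b>b_j$. At $b=b_j$ it merges with a saddle associated with the upper edge of the spectrum, and for smaller $b$ neither of the two contributes. The upper edge has been related to a de Sitter regime of sine dilaton gravity \cite{Blommaert:2024whf}, and it would be interesting to find the geometry of this merger.

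We also note that all saddles in \eqref{eq:main-real} are minima of $S$. In the integral \eqref{eq:unfold}, the sign $(-1)^j$ of the $j$th term does not come from a negative mode. It is the sign of the measure $\cos u_*=2u_*/b$.

Our analysis is restricted to the disk without operator insertions and to real $\la$. For complex $\la$ the thimbles are no longer level curves of $V$, and we have not determined whether the sum remains finite. For matter correlators, the integrand has poles whose residues may add new sectors. We have also not given the uniform Airy approximations near the points \eqref{eq:caustic}, where two saddles coalesce.

\begin{thebibliography}{99}

\bibitem{Berkooz:2018jqr}
M.~Berkooz, M.~Isachenkov, V.~Narovlansky and G.~Torrents, ``Towards a full solution of the large N double-scaled SYK model,'' JHEP {\bf 03} (2019) 079, arXiv:1811.02584.

\bibitem{Lin:2022rbf}
H.~W.~Lin, ``The bulk Hilbert space of double scaled SYK,'' JHEP {\bf 11} (2022) 060, arXiv:2208.07032.

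\bibitem{Verlinde:2024znh}
H.~Verlinde, ``Double-scaled SYK, Chords and de Sitter Gravity,'' arXiv:2402.00635.

\bibitem{Blommaert:2024ydx}
A.~Blommaert, T.~G.~Mertens and J.~Papalini, ``The dilaton gravity hologram of double-scaled SYK,'' arXiv:2404.03535.

\bibitem{Maldacena:2016hyu}
J.~Maldacena and D.~Stanford, ``Remarks on the Sachdev-Ye-Kitaev model,'' Phys.\ Rev.\ D {\bf 94} (2016) 106002, arXiv:1604.07818.

\bibitem{Goel:2023svz}
A.~Goel, V.~Narovlansky and H.~Verlinde, ``Semiclassical geometry in double-scaled SYK,'' JHEP {\bf 11} (2023) 093, arXiv:2301.05732.

\bibitem{Okuyama:2023iwu}
K.~Okuyama, ``High temperature expansion of double scaled SYK,'' Phys.\ Lett.\ B {\bf 843} (2023) 138036, arXiv:2304.01522.

\bibitem{Berkooz:2024ifu}
M.~Berkooz, R.~Frumkin, O.~Mamroud and J.~Seitz, ``Twisted times, the Schwarzian and its deformations in DSSYK,'' arXiv:2412.14238.

\bibitem{Okuyama:2025np}
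K.~Okuyama, ``Non-perturbative corrections in the semi-classical limit of double-scaled SYK,'' arXiv:2501.15501.

\bibitem{Alfinito:2026mod}
E.~Alfinito and M.~Beccaria, ``Modular structures in the DSSYK partition function,'' arXiv:2607.11828.

\bibitem{Khramtsov:2020bvs}
M.~Khramtsov and E.~Lanina, ``Spectral form factor in the double-scaled SYK model,'' arXiv:2011.01906.

\bibitem{Basu:2026ly}
A.~Basu and S.~Midha, ``Lee-Yang theorems for $q$-deformed oscillators and doubly-scaled SYK,'' arXiv:2611.03624.

\bibitem{Berry:1991}
M.~V.~Berry and C.~J.~Howls, ``Hyperasymptotics for integrals with saddles,'' Proc.\ R.\ Soc.\ Lond.\ A {\bf 434} (1991) 657.

\bibitem{Witten:2010cx}
E.~Witten, ``Analytic continuation of Chern-Simons theory,'' arXiv:1001.2933.

\bibitem{Krylov:2026}
``Krylov complexity runs late. Part I. The wormhole of double-scaled SYK,'' arXiv:2612.44523.

\bibitem{Flajolet:1990}
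P.~Flajolet and A.~Odlyzko, ``Singularity analysis of generating functions,'' SIAM J.\ Discrete Math.\ {\bf 3} (1990) 216.

\bibitem{Watson}
G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press (1944), \S8.7 and chapter XVII.

\bibitem{Blommaert:2024whf}
A.~Blommaert, A.~Levine, T.~G.~Mertens, J.~Papalini and K.~Parmentier, ``An entropic puzzle in periodic dilaton gravity and DSSYK,'' arXiv:2411.16922.

\end{thebibliography}

\end{document}
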